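# A short, self-contained proof of the alignment theorem for competing bandit platforms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jagadeesan, Jordan and Haghtalab showed that competition between two platforms running bandit algorithms need not give users optimal utility, even when the platforms share their data. Their proof imports the Bolton–Harris theory of strategic experimentation. We prove all their alignment theorems directly. The hardest case, shared data with discounting, reduces to one comparison lemma and one ordered family of convex functions. In that case we also make their lower bound strict.

## 1. The theorem

### The market

We use the model of Jagadeesan, Jordan and Haghtalab [JJH]. Two platforms choose bandit algorithms $A_1,A_2$ from a class $\mathcal A$. Each of $N$ identical users then joins one platform. With *separate data*, a platform learns from its own users. With *shared data*, both platforms learn from all users.

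A *user equilibrium* is a pure Nash equilibrium of the users' game. One always exists: start with everyone on platform 2, and move users across one at a time as long as the mover strictly gains.

A platform's payoff is its least number of users in any user equilibrium. An *equilibrium* is a pure Nash equilibrium between the platforms. The *quality* $Q(A_1,A_2)$ is the least utility of any user in any user equilibrium.

Let $R_A(n)$ be each user's utility when $n$ users run $A$ and pool their data. The benchmarks are $M_1$ and $M_N$, where
$$M_n=\max_{A\in\mathcal A}R_A(n).$$
Let $L(B,A)$ be the utility of a lone user of $B$ when the other $N-1$ users run $A$ on the other platform. With separate data, $L(B,A)=R_B(1)$.

### The risky–safe bandit

A safe arm pays $s\in(0,1)$ per unit time. A risky arm has Brownian noise of size $\sigma>0$ and an unknown mean, which is $1$ with prior probability $p\in(0,1)$ and $0$ otherwise. Other reward levels reduce to these by an affine change.

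An algorithm is a measurable function $f:[0,1]\to[0,1]$. At posterior $x$, its user devotes a fraction $f(x)$ of her time to the risky arm. The class $\mathcal A_{\rm all}$ contains all such $f$. The class $\mathcal A_{\rm cont}$ contains those that are continuous at $0$ and $1$ and satisfy $f(0)=0$, $f(1)=1$.

Background information with noise $\sigma_b$ acts as $b=\sigma^2/\sigma_b^2$ extra full-time samplers. With discount rate $\beta>0$, utility is expected discounted reward. Without discounting, it is minus the expected total regret relative to full information.

**Theorem.**

**(a)** Suppose data are separate and each $R_A(\cdot)$ is strictly increasing or constant. Then every equilibrium has quality in $[M_1,M_N]$. Suppose also that $\{R_A(N):A\in\mathcal A\}$ is an interval containing $M_N$ and some value at most $M_1$. Then every point of $[M_1,M_N]$ is the quality of a symmetric equilibrium.

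**(b)** Suppose data are shared and $L(B,A)\ge R_B(1)$ for all $A,B$. Then every symmetric equilibrium has quality in $[M_1,M_N]$.

Now consider the risky–safe bandit with shared data and $N\ge2$. In each of the following cases, symmetric equilibria exist, they all have the same quality $\alpha^*$, and
$$M_1<\alpha^*<M_N .$$

**(c)** There is no discounting, $b>0$, and $\mathcal A=\mathcal A_{\rm cont}$.

**(d)** $\beta>0$, $b=0$, $p>s$, and $\mathcal A$ is $\mathcal A_{\rm all}$ or $\mathcal A_{\rm cont}$.

In (a) and (b) the maxima $M_1,M_N$ are assumed to exist, as in [JJH]. In (c) and (d) we prove that they do. The parts correspond to [JJH] as follows.

- Part (a) is their Theorems 2 and 3. For $N=1$ it is their Theorem 1, since the two data regimes then coincide and monotonicity is vacuous.
- Part (b) contains their Theorem 7, since their side information monotonicity implies its hypothesis.
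- Part (c) gives their Theorem 4. Subtracting $p+(1-p)s$ from all rewards produces their Setup 1.
- Part (d) gives their Theorem 5. The condition $p>s$ is part of their Setup 2.

## 2. Previous proofs and what is new

The only previous proof of the whole theorem that I know is in [JJH]. For (c) and (d) it imports from Bolton and Harris [BH99, BH00] the existence, uniqueness and shape of the symmetric Markov perfect equilibrium, the long-run behaviour of its beliefs, and the welfare comparisons. It then needs a transfer argument, because Markov perfection requires optimality at every prior and the market requires it only at $p$.

Keller and Rady [KR20] treat the undiscounted game for much more general payoff processes, using Lipschitz strategies and viscosity solutions. In [KR10] they give an elementary construction of the discounted equilibrium for Poisson bandits. Hörner, Klein and Rady [HKR, §3] state that this construction adapts to payoffs with a Brownian component, but omit the details. All these uniqueness results concern Markov perfect equilibria.

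**The main contribution is the proof of (d).** It replaces both the imported theory and the transfer argument.

- We work at the given prior throughout. We need no best-response value function, viscosity solution or fixed-point theorem.
- One ordered family of convex functions yields both existence and uniqueness. Two explicit deviations force every equilibrium payoff into this family.
- Every payoff comparison is an instance of one lemma. This includes $M_1<\alpha^*$, where [JJH] states only $M_1\le\alpha^*$.

In addition, Lemma 1 replaces the separate case analyses of the market in [JJH].

Several ingredients are known. The pointwise minimization in (1), the form of the equilibrium strategies and the cooperative solutions are due to Bolton and Harris. Section 5 is a streamlined version of their undiscounted argument. The one-parameter construction is in the spirit of [KR10], and the shared-data consequence of Lemma 1 is Lemma 6 of [JJH]. We prove each of these facts in the form needed. The only results assumed are textbook facts about ordinary differential equations and one-dimensional diffusions.

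## 3. The market: proofs of (a) and (b)

Call $A$ **secure** if $R_A(N)\ge L(B,A)$ for every $B\in\mathcal A$.

**Lemma 1.** Suppose "everyone joins platform 2" is a user equilibrium at $(A_1,A_2)$. Then $A_1$ is a best response to $A_2$ if and only if $A_2$ is secure.

*Proof.* Platform 1 currently earns zero. An algorithm $B$ earns zero exactly when "everyone joins platform 2" is a user equilibrium at $(B,A_2)$. This means $R_{A_2}(N)\ge L(B,A_2)$. ∎

In every part of the theorem $R_A(N)\ge L(A,A)$, so both unanimous profiles are user equilibria at $(A,A)$. Hence

> $(A,A)$ is an equilibrium if and only if $A$ is secure.

**Proof of (a).** Suppose a user equilibrium has $n_1,n_2\ge1$ users on the two platforms. Then
$$R_{A_1}(n_1)\ge R_{A_2}(n_2+1)\ge R_{A_2}(n_2)\ge R_{A_1}(n_1+1)\ge R_{A_1}(n_1).$$
So $R_{A_1}$ and $R_{A_2}$ are the same constant, and every profile is a user equilibrium with that utility.

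Thus $Q$ is always attained at a unanimous user equilibrium, say on platform 2, and $Q=R_{A_2}(N)\le M_N$. At an equilibrium, Lemma 1 says that $A_2$ is secure. With separate data, this means $R_{A_2}(N)\ge M_1$.

Conversely, under the interval hypothesis each $\alpha\in[M_1,M_N]$ equals some $R_A(N)$. This $A$ is secure, and $Q(A,A)=\alpha$. ∎

**Proof of (b).** With shared data, every user receives $R_A(N)$ at $(A,A)$. So $Q(A,A)=R_A(N)\le M_N$. If $A$ is secure, then $R_A(N)\ge L(B,A)\ge R_B(1)$ for all $B$. ∎

For (c) and (d), it remains to show that secure algorithms exist and share one value of $R_A(N)$, lying strictly between the benchmarks.

## 4. Measuring time in samples

Put
$$c(x)=s-x,\qquad \varphi(x)=\frac{x^2(1-x)^2}{2\sigma^2}.$$
A user playing $k$ earns at the expected rate $s-kc$.

Let $Y_\tau$ be the posterior after $\tau$ units of sampling. It solves $dY=\sqrt{2\varphi(Y)}\,dW$, stays in $(0,1)$, and does not depend on the algorithms. The algorithms determine only the total sampling rate $K=b+\sum_i f_i$, and hence the calendar time
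$$T_\tau=\int_0^\tau \frac{dr}{K(Y_r)}.$$
The posterior in calendar time is $Y$ run on the inverse of this clock. If $T$ jumps to infinity, sampling has ended, and users receive the safe reward from then on.

This is the standard time-change construction for the belief equation $dX=\sqrt{2K(X)\varphi(X)}\,dW$. It gives the solution whenever that equation is weakly well posed. It also gives a meaning to all other measurable profiles, a point left implicit in [JJH].

We use the strong Markov property and the following standard facts [KS, §§3.6, 3.7, 5.5].

- **(F1)** Itô's formula holds for $w(Y)$ when $w'$ is locally absolutely continuous.
- **(F2)** Start $Y$ in an open interval $I\subseteq(0,1)$. The expected time it spends in a Borel set $S\subseteq I$ before leaving $I$ is zero exactly when $S$ is Lebesgue null.
- **(F3)** For $e\in(0,1)$, the time to hit $e$ from $x$ tends to $0$ in probability as $x\to e$.
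- **(F4)** (Engelbert–Schmidt.) Consider the open set of points of $(0,1)$ near which $1/K$ is integrable. Let $I(K)$ be its component containing $Y_0$, or the empty set if there is none. Let $\zeta$ be the exit time from $I(K)$. Almost surely, $T_\tau<\infty$ for $\tau<\zeta$ and $T_\tau=\infty$ for $\tau>\zeta$.

The strategic content of both cases is one identity. For $z>0$,
$$\frac{\rho+kc}{z+k}=c+\frac{\rho-zc}{z+k}. \tag{1}$$
As a function of $k\in[0,1]$, this is strictly decreasing if $\rho>zc$, constant if $\rho=zc$, and strictly increasing if $\rho<zc$. In particular, $k=\mathbf 1\{\rho>zc\}$ minimizes it.

## 5. No discounting: proof of (c)

Put $\rho(x)=(1-s)x$. A user playing $k$ incurs regret at the rate
$$\rho+kc=(1-k)(1-s)x+ks(1-x)\ge0.$$
Since $K\ge b>0$ and $dt=d\tau/K$, her expected total regret is
$$\int_0^1\frac{\rho+kc}{K}\,d\nu,\qquad\text{where}\quad \nu(S)=\mathbb E\int_0^\infty\mathbf 1_S(Y_\tau)\,d\tau. \tag{2}$$
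The measure $\nu$ does not depend on the algorithms. By (F2), it has the same null sets as Lebesgue measure.

Itô's formula for the bounded function $x\log x+(1-x)\log(1-x)$ gives $\int x(1-x)\,d\nu<\infty$. So (2) is finite whenever $k=0$ near $0$ and $k=1$ near $1$.

**Secure algorithms.** Suppose the others play $g$. The integrand in (2) is then (1) with $z=b+(N-1)g$. The pointwise minimizer $\mathbf 1\{\rho>zc\}$ is $0$ near $0$ and $1$ near $1$, so it belongs to $\mathcal A_{\rm cont}$ and has finite regret.

Therefore $g$ is secure exactly when $k=g(x)$ minimizes (1) for almost every $x$. Solving this condition gives $g=f^*$ almost everywhere, where
$$f^*=\min\Big\{1,\ \frac{(\rho/c-b)_+}{N-1}\Big\}\ \text{ on }[0,s),\qquad f^*=1\ \text{ on }[s,1].$$
This function is continuous, equals $0$ near $0$, and equals $1$ near $1$. So secure algorithms exist, and they share one finite value $\alpha^*$.

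**Benchmarks.** If $n$ users all play $k$, the integrand is $1/n$ times (1) with $z=b/n$. Hence $k_n=\mathbf 1\{n\rho>bc\}\in\mathcal A_{\rm cont}$ attains $M_n$.

On the nonempty open set where $0<f^*<1$, we have $\rho>bc>bc/N$. There the unique minimizer for $n=N$ is $k=1$, so $\alpha^*<M_N$.

Finally, playing $k_1$ against $f^*$, rather than alone, adds $(N-1)f^*$ to the denominator in (2) and leaves the numerator unchanged. Thus $\alpha^*\ge L(k_1,f^*)>M_1$. ∎

## 6. Discounting: proof of (d)

### 6.1 The comparison lemma

Consider a user playing $k$ when the total rate is $K$, so that $k\le K\le N$. Put $I=I(K)$ and $D_\tau=e^{-\beta T_\tau}$. Her *surplus*, meaning her utility minus $s/\beta$, is
$$J=-\mathbb E\int_0^\zeta D_\tau\,\frac{kc}{K}(Y_\tau)\,d\tau .$$
It is zero if $I$ is empty. Since $D_\tau\le e^{-\beta\tau/N}$,
$$|J|\le\mathbb E\int_0^\zeta e^{-\beta\tau/N}\,d\tau. \tag{3}$$
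Call an endpoint of $I$ *inner* if it lies in $(0,1)$.

**Lemma 2.** Suppose $I\neq\emptyset$. Let $w$ be bounded on $I$, with $w'$ locally absolutely continuous, and put
$$\Delta=\varphi w''-\frac{\beta w+kc}{K}.$$

1. If $w\ge0$ and $\Delta\le0$ a.e. on $I$, then $J\le w(p)$.
2. If $w$ tends to $0$ at inner endpoints and $\Delta\ge0$ a.e. on $I$, then $J\ge w(p)$.

In both cases the inequality is strict unless $\Delta=0$ a.e. on $I$.

*Proof.* Let $\eta$ be the exit time from a compact subinterval of $I$ around $p$. Itô's formula for $Dw(Y)$ gives
$$\mathbb E[D_\eta w(Y_\eta)]-\mathbb E\int_0^\eta D_\tau\frac{kc}{K}(Y_\tau)\,d\tau
=w(p)+\mathbb E\int_0^\eta D_\tau\Delta(Y_\tau)\,d\tau. \tag{4}$$
Let the subinterval increase to $I$, so that $\eta\uparrow\zeta$. The second term on the left, with its sign, tends to $J$. The integral on the right converges monotonically.

In case 1, the first term is nonnegative. In case 2, it tends to $0$ by bounded convergence: either $\zeta=\infty$ and $D_\eta\to0$, or $Y_\eta$ tends to an inner endpoint. Strictness follows from (F2), since $D>0$ before $\zeta$. ∎

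### 6.2 An ordered family of convex functions

For $n\ge1$, let
$$\psi_n(x)=(1-x)^{1+\mu}x^{-\mu},\qquad\text{where }\mu>0\text{ and }\mu(1+\mu)=2\beta\sigma^2/n.$$
This function is positive, decreasing and convex, and $n\varphi\psi_n''=\beta\psi_n$. A second solution of this equation is $\psi_n(1-x)$, which is unbounded near $1$. So the solutions of $n\varphi w''=\beta w+c$ that are bounded near $1$ are exactly the functions $-c/\beta+C\psi_n$.

Now consider the equation
$$\varphi w''=\max\Big\{c,\ \frac{\beta w+c}{N}\Big\}. \tag{5}$$
For $C\ge0$, the function $-c/\beta+C\psi_N$ solves (5) on $[s,1)$. The right side of (5) is uniformly Lipschitz in $w$. So this function extends uniquely to a solution $u_C$ on $(0,1)$, and $u_C,u_C'$ depend continuously on $C$, uniformly on compact sets. The family has two properties.

- **Each $u_C$ is convex, and $u_C(0+)=\infty$.** Indeed, $u_C''\ge c/\varphi>0$ on $(0,s)$, and $c/\varphi$ is of order $x^{-2}$ near $0$.
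- **$u_C(x)$ is strictly increasing in $C$.** For $C'>C$, the difference $u_{C'}-u_C$ is positive and decreasing on $[s,1)$. By (5), it is convex wherever it is positive. So it stays positive as we move left.

**Lemma 3.** Exactly one $u_C$ attains the minimum value $0$. For this function $C>0$, and it has a single zero $a\in(0,s)$.

*Proof.* The set of $C\ge0$ for which $u_C$ is negative somewhere is open. It contains $0$, since $u_0(s)=0<u_0'(s)$.

The set of $C$ for which $u_C$ is positive everywhere contains all large $C$, since then $u_C(s)>0>u_C'(s)$. It is also open. To see this, choose $x_0<s$ with $u_C'(x_0)<0$. This inequality and positivity on $[x_0,s]$ persist under small changes of $C$, and they imply positivity everywhere.

These two sets are disjoint and $[0,\infty)$ is connected, so some $C>0$ lies in neither. It is unique because the family is strictly ordered. Finally, $u_C$ is positive on $[s,1)$ and strictly convex on $(0,s)$, so it has a single zero. ∎

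Let $u$ equal this function on $(a,1)$, and let $u=0$ on $[0,a]$. Then $u$ is bounded and nonnegative. Since $u'(a)=0$, its derivative is locally Lipschitz on $(0,1)$. We show that
$$\alpha^*=s/\beta+u(p).$$

### 6.3 A secure algorithm

Define
$$f^*=\min\Big\{1,\ \frac{\beta u}{(N-1)c}\Big\}\ \text{ on }[0,s),\qquad f^*=1\ \text{ on }[s,1].$$
This function is continuous and is positive exactly on $(a,1]$. Hence $f^*\in\mathcal A_{\rm cont}$ and $I(Nf^*)=(a,1)$.

At every $x\in(0,1)$ other than $a$, and for every $k\in[0,1]$,
$$\big(k+(N-1)f^*\big)\varphi u''\le\beta u+kc,\qquad\text{with equality at }k=f^*. \tag{6}$$
There are three cases to check.

- If $f^*=0$, then (6) reads $0\le kc$.
- If $0<f^*<1$, then $\beta u=(N-1)f^*c$ and $\varphi u''=c$. The two sides agree for all $k$.
- If $f^*=1$, then $\varphi u''=(\beta u+c)/N\ge c$. The left side minus the right side is $(k-1)(\varphi u''-c)\le0$.

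Apply Lemma 2 with $w=u$. Against $f^*$, every algorithm has surplus at most $u(p)$, and $f^*$ has surplus exactly $u(p)$. So $f^*$ is secure.

### 6.4 Every secure algorithm has the same value

Let $g$ be secure and put $I=I(Ng)$. Since $p>s$, deviating to the *greedy* algorithm $\mathbf 1_{(s,1]}$ gives positive surplus. So $g$ has positive surplus, and $I\ne\emptyset$. Note that $g>0$ a.e. on $I$.

For $x\in I$, let $v(x)$ be the surplus from starting point $x$ when everyone plays $g$. By (3) and (F3), $v$ is bounded and tends to $0$ at inner endpoints. Moreover, $v'$ is locally absolutely continuous and
$$\varphi v''=\frac{\beta v+gc}{Ng}\quad\text{a.e. on }I. \tag{7}$$
To see this, fix $[x_0,x_1]\subset I$. There (7) is a linear equation with integrable coefficients. The homogeneous solution with value $0$ and slope $1$ at $x_0$ is convex and increasing, so it is nonzero at $x_1$. Hence (7) has a solution that agrees with $v$ at $x_0$ and $x_1$. By (4), started from any $x\in(x_0,x_1)$, and the strong Markov property, that solution equals $v$.

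**First deviation: $v\ge0$, and $v$ solves (5).** Fix a compact subinterval of $I$. Let a user play $k=\mathbf 1\{\beta v>(N-1)gc\}$ on it and $g$ elsewhere. This deviation belongs to $\mathcal A$. It satisfies $I(K)=I$, because $K\ge(N-1)g$ everywhere and $K=Ng$ near the endpoints of $I$.

Take $w=v$ in Lemma 2. By (7), and by (1) with $\rho=\beta v$ and $z=(N-1)g$, we have $\Delta\ge0$. Security forces $\Delta=0$ a.e. The subinterval was arbitrary, so $g$ itself minimizes (1) a.e. on $I$. Since $g>0$, this gives, almost everywhere,
$$\beta v\ge(N-1)gc,\qquad\text{with equality where }g<1. \tag{8}$$

By (8) and continuity, $v\ge0$ on $I\cap(0,s]$. From a point above $s$, the surplus flow is nonnegative until $Y$ reaches $s$ or leaves $I$, and the continuation surplus is then nonnegative too. Hence $v\ge0$ on all of $I$.

Where $g=1$, (7) and (8) give $\varphi v''=(\beta v+c)/N\ge c$. Where $g<1$, they give $c\ge0$ and $\varphi v''=c\ge(\beta v+c)/N$. So $v$ solves (5) almost everywhere on $I$. The right side of (5) is continuous, so $v$ solves it everywhere on $I$.

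**Second deviation: $v'$ tends to $0$ at every inner endpoint $e$.** The idea is that rounding off a corner with a small parabola would be profitable. We treat a left endpoint; the argument at a right endpoint is its mirror image.

By (5), $v''$ is bounded near $e$. So $v'(e+)$ exists, and it is nonnegative because $v\ge0$. Suppose it is positive. For $y\in(e,p)$ close to $e$, put
$$y_0=y-\frac{2v(y)}{v'(y)},\qquad q(x)=v(y)\Big(\frac{x-y_0}{y-y_0}\Big)^2 .$$
The parabola $q$ is tangent to the axis at $y_0$ and to $v$ at $y$. As $y\downarrow e$,
$$y_0\to e\qquad\text{and}\qquad q''=\frac{v'(y)^2}{2v(y)}\to\infty.$$
Define a deviation $k\in\mathcal A$ and a $C^1$ function $w$ as follows.

| Region | $k$ | $w$ | $\Delta$, a.e. on $I(K)$ |
|---|---|---|---|
| $x\le y_0$ | greedy | $0$ | $-kc/K\ge0$ |
| $y_0<x<y$ | $1$ | $q$ | at least $\varphi q''-\beta v(y)-1$ |
| $x\ge y$ | $g$ | $v$ (on $I$) | $0$ |

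The middle bound uses $K\ge1$, and it is positive when $y$ is close to $e$. The interval $I(K)$ has the same right endpoint as $I$, and its left endpoint is at most $y_0$. So $w$ tends to $0$ at its inner endpoints. Lemma 2 gives $J>w(p)=v(p)$, contradicting security.

**Conclusion.** No inner endpoint $e$ exceeds $s$. At such a point $v$ and $v'$ would tend to $0$, while $\varphi v''\to c(e)/N<0$ by (5). This would make $v$ negative nearby.

Since $p>s$, it follows that $I=(e,1)$ with $0\le e\le s$. On $(s,1)$, equation (5) reads $N\varphi v''=\beta v+c$. As $v$ is bounded and $v(s+)\ge0$, we have $v=u_C$ there for some $C\ge0$. Uniqueness for (5) extends this equality to all of $I$.

Because $u_C(0+)=\infty$, we must have $e>0$. Then $u_C(e)=u_C'(e)=0$, so the convex function $u_C$ has minimum $0$. Lemma 3 gives $e=a$ and $v(p)=u(p)$.

### 6.5 The benchmarks

**The maxima are attained.** Let $1\le n\le N$. The function $c/(\beta\psi_n)$ is positive exactly on $(0,s)$ and tends to $0$ at both ends of that interval. So it attains its maximum $C_n$ at some $a_n\in(0,s)$.

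Put $V_n=-c/\beta+C_n\psi_n$ on $(a_n,1)$ and $V_n=0$ on $(0,a_n]$. By the choice of $C_n$, the function $V_n$ is nonnegative and $C^1$. Suppose $n$ users all play $k$, so that $K=nk$, and take $w=V_n$. Then
$$\Delta=-\frac cn\le0\ \text{ below }a_n,\qquad \Delta=\frac{\beta V_n}{n}\Big(1-\frac1k\Big)\le0\ \text{ above }a_n .$$
By Lemma 2, the surplus is at most $V_n(p)$, with equality for $k=\mathbf 1_{(a_n,1]}\in\mathcal A_{\rm cont}$. This algorithm therefore attains $M_n$.

**Proof that $M_1<\alpha^*$.** Let a single user play $\mathbf 1_{(a_1,1]}$, and take $w=u$. Inequality (6) with $k=1$ gives $\Delta\le-(N-1)f^*\varphi u''\le0$, and $\Delta<0$ on $(s,1)$. By Lemma 2, her surplus is less than $u(p)$.

**Proof that $\alpha^*<M_N$.** Let all $N$ users play $\mathbf 1_{(a,1]}$, and take $w=u$. By (5), $\Delta=\big(c-(\beta u+c)/N\big)_+$, which is positive just above $a$. By Lemma 2, their surplus exceeds $u(p)$.

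This completes the proof of the theorem. ∎

**Remark.** Part (d) needs some restriction on the prior. Lemma 2 applies from any starting point, so the comparison above gives $V_1\le u$, and hence $a\le a_1$. If $a=a_1$, then just above $a$ we would have $\varphi V_1''=\beta V_1+c>c=\varphi u''$, forcing $V_1>u$. So $a<a_1$.

Now take $p\in(a,a_1]$ and $\mathcal A=\mathcal A_{\rm all}$. Section 6.3 still shows that $f^*$ is secure, with surplus $u(p)>0$. The algorithm $g\equiv0$ is also secure, because a lone deviator gets surplus at most $V_1(p)=0$. So there are at least two equilibrium qualities. In particular, uniqueness at a fixed prior does not follow from uniqueness of the Markov perfect equilibrium alone.
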